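# Large self-similar solutions of the capillary water wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional water waves driven by surface tension, with the fluid initially at rest in a wedge (the Keller–Miksis problem). For a wedge of *any angle* in $(0,2\pi)$, we construct a self-similar solution of finite energy in the conformal formulation, where the fluid may overlap itself and have isolated boundary branch points. We also show that smooth embedded solutions persist far from the flat state. They attain every value of the maximal slope, and they exist for a given angle unless their chord-arc constant becomes unbounded at intermediate angles.

The proofs apply degree theory to a truncation that preserves the scaling identity. To prevent a loss at spatial infinity, we bound the emitted waves pointwise by an $L^\infty$ normal form argument.

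## 1. Introduction

### 1.1. Setting and motivation

An ideal irrotational fluid of unit density fills a domain $\Omega_t\subset\mathbb C$ and moves under surface tension alone. Its velocity potential solves

$$
\Delta\phi=0\ \text{ in }\Omega_t,\qquad V=\partial_{\mathbf n}\phi,\quad \partial_t\phi+\tfrac12|\nabla\phi|^2+\sigma\kappa=0\ \text{ on }\partial\Omega_t. \tag{WW}
$$

Here $V$ is the normal velocity of the boundary and $\kappa$ is its curvature, positive for convex domains. We rescale time so that $\sigma=4/9$. Keller and Miksis [16] considered a fluid released from rest in the wedge

$$
\mathcal W_\nu=\{|\arg z-\pi/2|<\nu\pi/2\},\qquad 0<\nu<2.
$$

We call $\nu$ the *aperture* and set $\beta=(1-\nu)\pi/2$. Scale invariance suggests taking $\Omega_t=t^{2/3}\Omega$ and $\phi=\frac23t^{1/3}\varphi(t^{-2/3}z)$. Then $\varphi$ is harmonic in $\Omega$, and

$$
(\nabla\varphi-z)\cdot\mathbf n=0,\qquad 2\kappa=|z|^2-\varphi-|\nabla\varphi-z|^2\qquad\text{on }\partial\Omega. \tag{1.1}
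$$

Let $Z$ map the upper half-plane $\mathbb H=\{w=\alpha+iy:y>0\}$ conformally onto $\Omega$. Write $Z'=e^h$ with $h=\tau+i\theta$, and let $G=\varphi+i\psi$ be the complex potential as a function of $w$. On $\mathbb R$, (1.1) becomes

$$
U:=\bar ZZ'-G'\in\mathbb R,\qquad 2\theta'=(|Z|^2-\varphi)e^{\tau}-U^2e^{-\tau}. \tag{1.2}
$$

A corner is critical for (WW). For the linearized problem, the Fourier transform of the curvature of the profile is a multiple of $\cos(\frac23|\xi|^{3/2})$, which is bounded and does not decay. In physical space, the curvature grows like $|x|^{1/2}$ and oscillates with wavenumber $x^2$. Self-similar solutions of the modified Korteweg–de Vries equation have the same features [8]. Such data lie outside the Cauchy theory for (WW), even in the version of [1], which allows very large curvature.

The profiles were computed numerically in [16], including for wedges far from flat. Their first rigorous construction is very recent and is due to Carballeira, Castro-López, García-Juárez, Gómez-Serrano and Pasquariello [7]. To the best of our knowledge, that construction perturbs the flat interface, as do those for the Muskat and Hele-Shaw problems in [12, 2]. Our goal is an existence theory without any smallness assumption.

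### 1.2. Main results and description of the proofs

Computations indicate that the interface crosses itself when the air wedge has a semi-angle below about three degrees [5]. A statement covering all apertures should therefore allow the fluid to overlap, as Crapper's waves [9] and the conformal formulation in [1] do.

Let $s(\alpha)=\int_0^\alpha e^\tau$ be the arclength, and set

$$
\mathcal D=\iint_{\mathbb H}|G'|^2,\qquad \mathcal P=\int_0^\infty\big(1-\cos(\theta-\beta)\big)\,ds,\qquad \mathcal K=\sup_{\alpha\neq b}\frac{|s(\alpha)-s(b)|}{|Z(\alpha)-Z(b)|}.
$$

A *profile of aperture $\nu$* is a pair $(Z,G)$, holomorphic in $\mathbb H$ and continuous in $\overline{\mathbb H}$, with $Z(-\bar w)=-\overline{Z(w)}$ and $G(-\bar w)=\overline{G(w)}$, such that:

1. $Z'$ has no zero in $\mathbb H$ and is bounded on bounded sets. Outside a discrete set $\Sigma\subset\mathbb R$, the functions $h$ and $G$ are smooth up to $\mathbb R$ and satisfy (1.2).
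2. The unit tangent $e^{i\theta}$ extends continuously across $\Sigma$.
3. $\mathcal D+\mathcal P<\infty$, $s(\infty)=\infty$, and $Z(w)\sim i\Lambda(-iw)^\nu$ for some $\Lambda>0$ as $w\to\infty$ nontangentially.

Condition 2 says that no point force acts on the interface, and so excludes the wedge at rest when $\nu\ne1$. Writing $Z(0)=ia$, Cauchy–Schwarz gives

$$
|Z(\alpha)-se^{i\beta}|\le |a|+\sqrt{2\mathcal Ps},\qquad \alpha\ge0. \tag{1.3}
$$

Thus, as $t\to0^+$, the interface converges to $\partial\mathcal W_\nu$ and the kinetic energy $\frac29t^{2/3}\mathcal D$ tends to zero.

A profile is *classical* if $\Sigma=\emptyset$, $Z$ is injective and the chord-arc constant $\mathcal K$ is finite. It then gives a smooth solution of (WW) for $t>0$. Reversing time, it also gives a smooth solution that forms a corner.

**Theorem 1.1** (Existence for every wedge). *For every $\nu\in(0,2)$, there exists a profile of aperture $\nu$ satisfying*

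$$
\mathcal D+4\mathcal P\le4a\sin\beta. \tag{1.4}
$$

*At each point of $\Sigma$, the angle $\theta$ jumps by a negative multiple of $2\pi$. If $Z$ is injective in $\mathbb H$, then $\Sigma=\emptyset$.*

Inequality (1.4) states that the total energy does not exceed that of the initial wedge.

**Theorem 1.2** (Large classical solutions).

*(a) For every $\theta_0\in(0,\pi/2)$, there exist a classical profile with $\nu<1$ and one with $\nu>1$ whose boundaries are graphs with Lipschitz constant exactly $\tan\theta_0$.*

*(b) Let $\nu_*\in(0,2)$. Either there is a classical profile of aperture $\nu_*$, or, for every $K>1$, there is a classical profile with $\mathcal K=K$ and aperture between $1$ and $\nu_*$. In the second case, the corresponding pairs $(h,G)$ are precompact in $C^\infty$ on bounded subsets of $\overline{\mathbb H}$.*

*All these profiles satisfy (1.4), and $\theta(\alpha)-\beta=O(\alpha^{-c})$ as $\alpha\to+\infty$, for some $c>0$.*

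**Remark 1.1.** In the second case of (b), the curvature and the velocity stay bounded on bounded sets, and no fluid neck closes there. As $K\to\infty$, either two points of the interface touch across the air, or the chord-arc condition fails at points receding to infinity. Part (a) is an analogue of Krasovskii's theorem for Stokes waves [17], and (b) resembles the global alternatives in [4].

**Remark 1.2.** We do not prove that the profile of Theorem 1.1 is embedded for a prescribed aperture far from $1$. Nor do we prove uniqueness or the sharp decay of the waves. For $\nu_*$ close to $1$, the first case of (b) holds (Remark 6.1); we claim no novelty there.

As in the construction of large self-similar Navier–Stokes flows [15], we use the Leray–Schauder degree. The far-field oscillations obstruct compactness, so we truncate the equation in a way that preserves the identity generated by scaling. This identity bounds the energy. The energy is supercritical, but (1.2) is a nonlocal Liouville equation whose singular term has a sign. Arguments in the style of [6, 10] then give local compactness and Theorem 1.1.

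Theorem 1.2 needs more. A wave of unit steepness at distance $r$ has energy of order $r^{-2}$. The energy bound therefore cannot prevent the large slopes produced by the degree argument from escaping to infinity as the truncation is removed.

Here we control the critical profile pointwise rather than through an energy. The estimate resembles that of Correia and Côte [8], who split the interactions at a large multiple of the natural frequency threshold, integrate the nonresonant ones by parts, and sum the gains dyadically. Our splitting is made at each point of the interface, with the local wavenumber $r^2$ setting the threshold. The velocity at depth $d\gg r^{-2}$ is nonresonant, and its square gains a factor $(r^2d)^{-1}$ in the estimate.

One normal form step suffices here, because the scaling identity holds exactly at every point. We therefore do not need the infinite expansion or the multiplier estimates of [8]. Identities of the same kind were used for capillary waves in [13, 3].

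Section 2 introduces the approximate problem, and Section 3 contains the a priori estimates. Section 4 is devoted to the normal form estimate. The two theorems are proved in Sections 5 and 6.

**Notation.** We fix $\nu_0\in(0,1]$ and take $\nu\in[\nu_0,2-\nu_0]$. Implicit constants depend only on $\nu_0$ unless otherwise indicated. We write $\langle w\rangle=(1+|w|^2)^{1/2}$ and, on $\mathbb R$, $r=|Z|$ and $p=\operatorname{Re}(\bar Ze^{i\theta})$.

## 2. Early steps of the construction

### 2.1. An approximate problem

Constants $d_0,S_0,A,R_0$, depending only on $\nu_0$, will be fixed in this order in Section 3. For $R\ge R_0$ and $\delta\in[0,1/2]$, set

$$
\chi(w)=(1+|w|^2/R^2)^{-4},\qquad q(w)=(1+w^2/A^2)^{-2}.
$$

Then $|\nabla^j\chi|\lesssim_j\langle w\rangle^{-j}\chi$, uniformly in $R$. Let $\mathcal X$ be the space of even continuous real functions with finite norm $\sup\langle\alpha\rangle^3|g|$. Fix an even $f_0\in C_c^\infty(\mathbb R)$ of integral $1$.

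Given $a\in\mathbb R$ and $g\in\mathcal X$ with $\int g=2\beta$, define

$$
h(w)=h_0+i\beta-\frac1\pi\int\log(w-b)\,g(b)\,db,\qquad Z(w)=ia+\int_0^we^h, \tag{2.1}
$$

where $h_0\in\mathbb R$ is determined by $s(1)=S_0$. Thus $\theta$ is odd, $\theta'=g$ and $\theta(+\infty)=\beta$. Next, put

$$
F=\int\chi\operatorname{Im}(\bar ZZ'),\qquad G'(w)=\frac1\pi\int\frac{\chi\operatorname{Im}(\bar ZZ')-Ff_0}{b-w}\,db,\qquad\psi(0)=0, \tag{2.2}
$$

and

$$
U=\operatorname{Re}(\chi\bar ZZ'-G'),\quad B=\chi^2|Z|^2-\chi\varphi,\quad \mathcal I=\int q\operatorname{Im}\frac Z{Z'},\quad \delta_*=\delta\,\frac{\min(1,\mathcal D)}{1+|\mathcal I|}.
$$

Finally, let

$$
\mathcal T_\nu(g,a)=\Big(\tfrac12Be^\tau-\tfrac12(U^2+\delta_*q)e^{-\tau},\ a+F\Big).
$$

The free real constant in $G$ is chosen so that the first component has integral $2\beta$. Writing $g=2\beta f_0+g_0$, we may regard $\mathcal T_\nu$ as acting on a fixed Banach space.

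On bounded sets of $(g,a)$, the function $h-(\nu-1)\log(1-iw)$ is bounded, has a real limit at infinity, and is uniformly Hölder continuous at scale $\langle w\rangle$. In particular, $Z\sim i\Lambda(-iw)^\nu$ in $\overline{\mathbb H}$. The density in (2.2) is Hölder continuous, is $O(\langle b\rangle^{-5})$ and has mean zero, so $G'=O(\langle w\rangle^{-2})$. The first component of $\mathcal T_\nu$ is therefore locally Hölder continuous and $O(\langle\alpha\rangle^{-3-\nu})$. Hence $\mathcal T_\nu$ is continuous and compact, jointly in $(\nu,g,a)$.

An *approximate solution* is a fixed point with $|a|\le d_0+1$. It is smooth, by bootstrap, and satisfies

$$
\psi'=\chi\operatorname{Im}(\bar ZZ'),\qquad 2\theta'=Be^\tau-(U^2+\delta_*q)e^{-\tau}. \tag{2.3}
$$

### 2.2. The momentum and scaling identities

**Lemma 2.1.** *Every fixed point satisfies, on $\mathbb R$,*

$$
-2i(e^{i\theta})'=\chi(2Z\varphi'-\varphi Z')-\overline{(G'^2+\delta_*q)/Z'}, \tag{2.4}
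$$

$$
2(p-s)'=\varphi\psi'-\operatorname{Im}\Big(\frac Z{Z'}(G'^2+\delta_*q)\Big). \tag{2.5}
$$

*Moreover, $s-r\to\mathcal P-a\sin\beta$ as $\alpha\to+\infty$, and*

$$
(1-\delta)\mathcal D+4\mathcal P\le4a\sin\beta. \tag{2.6}
$$

*Proof.* Multiplying (2.3) by $e^{i\theta}$ gives $-2i(e^{i\theta})'=BZ'-(U^2+\delta_*q)/\bar Z'$. Insert $U=\chi Z\bar Z'-\bar G'$ and use $\chi(\bar ZZ'-Z\bar Z')=G'-\bar G'$. This yields (2.4). Since $(p-s)'=\operatorname{Re}(\bar Z(e^{i\theta})')$, (2.5) follows.

As $\alpha\to+\infty$, we have $\theta-\beta=O(\alpha^{-2})$, and $\nu<2$. Hence $\operatorname{Im}(Ze^{-i\beta})$ is bounded, and both $p$ and $r$ equal $\operatorname{Re}(Ze^{-i\beta})+o(1)$. It follows that $s-p$ and $s-r$ tend to $\mathcal P-a\sin\beta$.

Now integrate (2.5) over $\mathbb R$. Green's formula gives $\int\varphi\psi'=\mathcal D$, and Cauchy's theorem gives $\int ZG'^2/Z'=0$. Therefore $\mathcal D+4\mathcal P=4a\sin\beta+\delta_*\mathcal I$. Finally, $|\delta_*\mathcal I|\le\delta\mathcal D$. ∎

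**Lemma 2.2.** *The only fixed point of $\mathcal T_1$ is $(0,0)$, and its index is $1$.*

*Proof.* Multiply the first component of $\mathcal T_1$ by $\lambda\in[0,1]$. At a fixed point, the previous proof gives $\lambda(1-\delta)\mathcal D+4\mathcal P\le0$, so $\theta\equiv0$. Then $Z=ia+S_0w$ and $0=F=-aS_0\int\chi$, so $a=0$. For $\lambda=0$, the degree reduces to that of $a\mapsto aS_0\int\chi$. ∎

## 3. A priori estimates

Throughout this section, $(Z,G)$ is an approximate solution. We do not assume that $Z$ is injective.

### 3.1. Bounds on the energy

**Lemma 3.1.** *There is $d_0$ such that, if $S_0$ and $R_0$ are large enough,*

$$
\mathcal P\le|a|\le d_0,\qquad a^4\lesssim\mathcal D\le8|a|,\qquad s\le r\le s+d_0\ \text{ for }\alpha\ge0.
$$

*Proof.* Set $d=|a|$. By (2.6), $\mathcal P\le d$ and $\mathcal D\le8d$. The function $s-r$ is nondecreasing and has a nonpositive limit, so $s\le r\le s+d$. It remains to prove $d^4\le C\mathcal D$ with $C$ independent of $d_0$ and $S_0$. We may assume $d>0$.

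Since also $r\ge d-s$, we have $r\ge d/2$. Let $\omega$ be a continuous argument of $Z$ on $[0,\infty)$. Then $r^2\omega_s^2\le2(1-r_s)$ and $\int_0^\infty(1-r_s)\,ds\le d$. By Cauchy–Schwarz,

$$
\int_0^\infty|d\omega|\le\sqrt8,\qquad\int_{s\ge S_0}|d\omega|\le\sqrt{2d/S_0}.
$$

Now $\omega$ starts at $\pm\pi/2$ and ends at $\beta$ modulo $2\pi$, so $|\int_0^\infty d\omega|\ge\nu_0\pi/2$. Also $1-\chi\le4/R^2$ on $[0,1]$. If $R_0$ and $S_0/(d_0+1)$ are large, it follows that

$$
\Big|\int_0^\infty\chi\,d\omega\Big|\ge\nu_0\pi/4.
$$

Let $\zeta(z)=\min(|z|^{-2},4d^{-2})$. Since $\psi'=\chi r^2\omega'$, Green's formula gives

$$
2\int_0^\infty\chi\,d\omega=\int_{\mathbb R}\zeta(Z)\psi'=\iint\nabla(\zeta\circ Z)\cdot\nabla\varphi.
$$

Put $\Xi(\rho)=\int_{d/2}^{\max(\rho,d/2)}t^{-5}dt\le4d^{-4}$. Stokes' theorem, applied to the pull-back of $\Xi(|z|)\,d\arg z$, gives

$$
\iint|\nabla(\zeta\circ Z)|^2=4\iint_{|Z|>d/2}|Z|^{-6}|Z'|^2\le16d^{-4}(2\sqrt8+2\pi).
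$$

Hence $d^4\le C\mathcal D\le8Cd$, and we take $d_0=(8C)^{1/3}$. ∎

### 3.2. Bounds on the conformal map at large scales

**Lemma 3.2.** *If $S_0$ is large enough, then $\Lambda\simeq1$ and $1+s(\alpha)\simeq\langle\alpha\rangle^\nu$ for $\alpha\ge0$. There is a fixed point $z_1\in\mathbb C$ such that $|Z(w)-z_1|\simeq\langle w\rangle^\nu$ in $\overline{\mathbb H}$. Moreover, with $c_0=\nu_0/4$,*

$$
Z(w)=i\Lambda(-iw)^\nu\big(1+O(|w|^{-c_0})\big) \tag{3.1}
$$

*uniformly for $|w|\ge1$ in every nontangential sector.*

*Proof.* Until $S_0$ is fixed, our constants do not depend on it. By (1.3), we can choose $C_1$ so that $Z(\alpha)$ stays at distance $\gtrsim1+|s|$ from the half-line $\{-it:t\ge C_1\}$. Let $z_1=-iC_1$.

The argument of $Z-z_1$ changes by $-\nu\pi$ along $\mathbb R$ and by $\nu\pi$ along the semicircle at infinity. So $Z\neq z_1$ in $\overline{\mathbb H}$, and

$$
\ell(w)=\log\frac{Z(w)-z_1}{i(1-iw)^\nu}
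$$

is bounded and holomorphic, with $\ell(\infty)=\log\Lambda$. For $\alpha\ge0$, (1.3) gives

$$
|\operatorname{Im}\ell|\lesssim\langle s\rangle^{-1/2}+\langle\alpha\rangle^{-1},\qquad\operatorname{Re}\ell=\log(1+s)-\nu\log\langle\alpha\rangle+O(1).
$$

In particular, $\operatorname{Re}\ell$ is bounded in BMO. Its means over $[\alpha/2,\alpha]$ and $[\alpha,2\alpha]$ thus equal $\operatorname{Re}\ell(i\alpha)+O(1)$. Since $s$ is monotone, we obtain

$$
\operatorname{Re}\ell(\alpha)=\operatorname{Re}\ell(i\alpha)+O(1),\qquad\alpha\ge1. \tag{3.2}
$$

The formula $\ell'(w)=\frac1\pi\int(b-w)^{-2}\operatorname{Im}\ell(b)\,db$ gives $y|\ell'(iy)|\lesssim S_0^{-1/2}+y^{-1}\log(2y)$ for $y\ge1$. Fix $S_0$ large. Then (3.2) implies $s(\alpha)\gtrsim\alpha^{\nu_0/2}$ for $\alpha\ge1$, and so $|\operatorname{Im}\ell|\lesssim\langle\alpha\rangle^{-c_0}$.

The same formula now gives $|\ell'(w)|\lesssim|w|^{-1-c_0}$ in nontangential sectors. Together with (3.2), this bounds $\operatorname{Re}\ell$ on $\mathbb R$, hence in $\mathbb H$, and proves every assertion. ∎

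We record two consequences. First, Cauchy's estimates and the fact that $h$ is real on the imaginary axis give

$$
h(w)=\log(\Lambda\nu)+(\nu-1)\log(-iw)+O(|w|^{-c_0}) \tag{3.3}
$$

for large nontangential $w$. Second, if $Z$ is injective on $\mathbb R$, then it is injective in $\overline{\mathbb H}$, by the argument principle applied to $1/(Z-z_1)$. This also holds for locally uniform limits of approximate solutions.

We fix $A$ so large that (3.3) applies on $|w-iA|\le A/2$, and we take $R_0\ge A$. We will enlarge $A$ once in the next proof.

**Lemma 3.3.** *We have $\iint_{|w|<X}|Z'|^2\lesssim X^{2\nu}$ for $X\ge1$, and $|\mathcal I|+|\varphi(i)|\lesssim1$.*

*Proof.* For a cut-off $\zeta$ at scale $X$, Stokes' theorem gives

$$
\iint\zeta^2|Z'|^2\lesssim\int\zeta^2r\,ds+\iint\zeta|\nabla\zeta||Z||Z'|.
$$

The first bound follows from Lemma 3.2 and Cauchy–Schwarz. The bound on $\mathcal I$ follows by computing the residue at $iA$.

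Write $\varphi=\varphi(i)+\varphi_0$ and integrate (2.4) against $q^2$. The left side is bounded, after an integration by parts. The last term is bounded by residues, since $G'$ and $h$ are bounded near $iA$.

For the terms containing $\varphi_0$, extend $q^2\chi$ radially and use $\int_{\mathbb R}f_1\,df_2=\iint df_1\wedge df_2$. They are bounded, because $\mathcal D\lesssim1$, the area bound holds, and the mean of $\varphi_0^2$ on $\{|w|<X\}$ is $O(\log2X)$. Consequently $\varphi(i)\int q^2\chi Z'=O(1)$.

Finally,

$$
\int q^2\chi Z'=-2\int_0^\infty(q^2\chi)'\operatorname{Re}Z.
$$

On $[0,\infty)$, $-(q^2\chi)'$ is a probability density which gives mass at least $2^{-8}$ to $[A,\infty)$. By (1.3), $\operatorname{Re}Z\ge-C$ on $[0,\infty)$, and $\operatorname{Re}Z\gtrsim A^\nu$ on $[A,\infty)$. So the integral is at least $1$ if $A$ is large. ∎

### 3.3. Local bounds

**Lemma 3.4.** *We have $B\le C\chi\langle\alpha\rangle^4$. For $|\alpha|\le X$ and $\rho\le1/2$,*

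$$
\iint_{|w-\alpha|<\rho}|Z'|^2\lesssim_X|\log\rho|^{-1/2}. \tag{3.4}
$$

*Proof.* Let $\Psi=\varphi-\frac12\chi|Z|^2$. By (2.3), $\partial_y\Psi=0$ on $\mathbb R$. After even reflection,

$$
-\Delta\Psi=2\chi|Z'|^2+f,\qquad f=\nabla\chi\cdot\nabla|Z|^2+\tfrac12|Z|^2\Delta\chi.
$$

On the disc $\{|w|<X\}$, the mean of $|\Psi|$ is $O(X^4)$ and $\|f\|_{L^2}\lesssim X^3$. The mean value inequality for supersolutions gives $\Psi\ge-CX^4$ on the disc of half the radius. This bounds $\varphi$ from below and $B$ from above.

The function $\Psi$ is also locally bounded in $H^1$. To obtain (3.4), test its equation against a logarithmic cut-off that equals $1$ on $\{|w-\alpha|<\rho\}$ and has $H^1$ norm $O(|\log\rho|^{-1/2})$. ∎

**Lemma 3.5.** *For every $X$, $\tau\le C_X$ on $\{|w|\le X\}$. Moreover,*

$$
\int q^2\big(|\theta'|+\delta_*qe^{-\tau}\big)\,d\alpha\lesssim1. \tag{3.5}
$$

*Proof.* Let $\mu=(\theta')_+\,d\alpha$. On bounded intervals, $\mu\le Ce^\tau d\alpha$ by Lemma 3.4. The even extension of $\tau$ satisfies $-\Delta\tau=2\theta'\delta_{\mathbb R}$.

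Let $I$ be an interval of length $\rho$, and let $D$ be the disc whose diameter is the concentric interval $2I$. Set

$$
\tau_1(w)=\frac1\pi\int_{2I}\log\frac{2\rho}{|w-b|}\,d\mu(b).
$$

In $D$, we have $\tau_1\ge0$, and $\tau-\tau_1$ is subharmonic. Therefore

$$
\sup_{\frac12D}e^{2(\tau-\tau_1)}\lesssim\rho^{-2}\iint_De^{2\tau}. \tag{3.6}
$$

Suppose that $\mu(2I)\le\pi/4$. Jensen's inequality gives $\int_Ie^{2\tau_1}\lesssim\rho$, and hence

$$
\int_Ie^{2\tau}\lesssim\rho^{-1}\iint_De^{2\tau}. \tag{3.7}
$$

By (3.4) and Cauchy–Schwarz, it follows that $\mu(I)\le\pi/16$, provided $\rho\le\rho_0(X)$ and $I\subset[-X-2,X+2]$.

The inequality $\mu(I)\le\pi/16$ holds at sufficiently small scales, by continuity. If it holds at scale $\rho/2$, then covering $2I$ by four intervals shows that it holds at scale $\rho$, on a domain shortened by $\rho/2$ at each end. These losses are summable, so it holds at scale $\rho_0$.

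Now (3.7) bounds the density of $\mu$ in $L^2$. Thus $\tau_1$ is bounded, and (3.6) bounds $\tau$ from above near $\mathbb R$. Away from $\mathbb R$, we use Lemma 3.2 and Cauchy's estimates.

By partial fractions and (2.1), $\int q^2\theta'$ is determined by the first four derivatives of $h$ at $iA$, so it is bounded. Lemmas 3.2 and 3.4 give $\int q^2B_+\,ds\lesssim1$. All other terms on the right of (2.3) are nonpositive, which proves (3.5). ∎

### 3.4. Compactness

**Proposition 3.6.** *Every sequence of approximate solutions has a subsequence with the following properties. The parameters $\nu$, $1/R$ and $\delta_*$ converge. The pairs $(Z,G)$ converge locally uniformly in $\overline{\mathbb H}$. There is a discrete set $\Sigma\subset\mathbb R$ such that $(h,G)$ converge in $C^\infty$ on compact subsets of $\overline{\mathbb H}\setminus\Sigma$.*

*At each point of $\Sigma$, the limit of $\theta$ jumps by a negative multiple of $2\pi$. The set $\Sigma$ is empty if the limit of $\delta_*$ is positive, or if the limit of $Z$ is injective in $\mathbb H$.*

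*Proof.* *Step 1. Convergence.* By Lemma 3.5, $Z'$, $\psi'$ and $(\theta')_+$ are locally bounded. Since $\mathcal D\lesssim1$, the functions $G'$ and $U$ are bounded in $L^m_{\rm loc}(\mathbb R)$ for every $m<\infty$. This gives the locally uniform convergence.

For $X>2A$, write

$$
h(w)=-\frac1\pi\int_{-X}^X\log(w-b)\,\theta'(b)\,db+H(w). \tag{3.8}
$$

The function $H$ is holomorphic in $\{|w|<X\}$. Its eighth derivative is locally bounded by (3.5), and its lower derivatives are bounded at $iA$. Hence $H$ is locally bounded.

We may assume that $\theta'$ converges weakly to a measure and that $\tau$ converges almost everywhere on $\mathbb R$. Let $\Sigma$ be the set of atoms of this measure of mass at most $-\pi$. It is discrete, by (3.5).

Every other point has a neighbourhood on which the total variation of $\theta$ is eventually bounded by a constant smaller than $\pi$. By (3.8) and Jensen's inequality, $e^{-\tau}$ is bounded in some $L^m$, $m>1$, on a smaller neighbourhood. By (2.3), the same holds for $\theta'$, with a smaller exponent $m>1$. Thus $h$, and then $G'$, are bounded in a Hölder space. Iterating (2.3) gives bounds on all derivatives.

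*Step 2. The atoms.* Let $\alpha_0\in\Sigma$ have mass $-m$, where $m\ge\pi$. By (3.8), the limit satisfies

$$
|Z'(w)|\lesssim|w-\alpha_0|^{m/\pi}\quad\text{near }\alpha_0. \tag{3.9}
$$

So $e^{-\tau}$ is not integrable there. If $\delta_*$ has a positive limit, this contradicts (3.5) and Fatou's lemma.

In general, take a small half-disc centred at $\alpha_0$ whose closure contains no other point of $\Sigma$. Let $\mathcal N$ be a primitive of $(G'^2+\delta_*q)/Z'$ in it, vanishing at the top. By (2.4), $e^{i\theta}+\frac i2\bar{\mathcal N}$ is bounded in $H^1$ on the diameter. Also $\mathcal N$ is bounded on the semicircle, by Step 1.

The limit of $\mathcal N$ is therefore a bounded holomorphic function with one-sided limits at $\alpha_0$ along $\mathbb R$. By Lindelöf's theorem, these limits coincide. Hence the limit of $e^{i\theta}$ is continuous, and $m$ is a multiple of $2\pi$.

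Finally, Koebe's distortion theorem gives $|Z'(\alpha_0+iy)|\gtrsim y$ for small $y$ when $Z$ is injective. This contradicts (3.9) with $m\ge2\pi$. ∎

**Proposition 3.7.** *Fix $R$, and let $\nu$ range over $[\nu_0,2-\nu_0]$. The following sets are compact in $\mathbb R\times\mathcal X\times\mathbb R$:*

*(i) the approximate solutions with a fixed $\delta>0$;*

*(ii) the approximate solutions with $\delta=0$ and $\mathcal K\le K$.*

*Proof.* Apply Proposition 3.6 to a sequence in either set. We claim that $\Sigma=\emptyset$. In case (ii), the limit is injective by Hurwitz's theorem.

In case (i), $\delta_*$ has a positive limit unless $\mathcal D\to0$, since $\mathcal I$ is bounded. If $\mathcal D\to0$, then $a\to0$ and $\mathcal P\to0$ by Lemma 3.1. The limit then maps $\mathbb R$ homeomorphically onto $\partial\mathcal W_\nu$, so it is again injective. This proves the claim.

It remains to prove that $|g|\lesssim_R\langle\alpha\rangle^{-3-\nu}$ for large $|\alpha|$. Lemmas 3.2 and 3.4 give $\int_{|b|>y}g_+\lesssim_Ry^{-2}$. By (2.1) and (3.3),

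$$
\frac1\pi\int\frac{b^2}{b^2+y^2}\,g(b)\,db=iy\,h'(iy)-(\nu-1)=O(y^{-c_0}).
$$

Consequently $\int_{|b|>y}|g|\lesssim_Ry^{-c_0}$.

On $[X,2X]$, the function $\tau-(\nu-1)\log X$ is thus the sum of a bounded function and the logarithmic potential, at scale $X$, of a measure of mass $O(X^{-c_0})$. For large $X$, its positive and negative exponentials have bounded $L^{10}$ means.

Since $\int\psi'=0$ and $\int|b\psi'|\lesssim_R1$, the $L^{10}$ means of $G'$ and $U$ on $[X,2X]$ are $O(X^{-2})$. In particular, $\varphi$ is bounded. By (2.3), the $L^2$ mean of $g$ is $O(X^{-3-\nu})$. This bounds $h-(\nu-1)\log X$ in $C^{1/2}$ at scale $X$. Hence $U=O(X^{-2})$ pointwise, and (2.3) gives the required decay. ∎

## 4. The normal form estimate

We now obtain a pointwise bound that is uniform in the truncation. In this section, constants may also depend on $K$.

**Proposition 4.1.** *There are $c,C>0$ such that every approximate solution with $\delta=0$ and $\mathcal K\le K$ satisfies*

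$$
|\theta(\alpha)-\beta|\le C\alpha^{-c}\qquad\text{for }\alpha\ge C.
$$

We use the following classical properties of conformal maps onto chord-arc domains [14, 18]. For a fixed point $\alpha_0\in\mathbb R$, write $s_y=s(\alpha_0+y)-s(\alpha_0-y)$. Then $y|Z'(\alpha_0+iy)|\simeq s_y$. Moreover, $ds$ is an $A_\infty$ weight: it is doubling, and there is $\epsilon>0$ such that

$$
\frac{\int_Eds}{\int_Ids}\lesssim\Big(\frac{|E|}{|I|}\Big)^\epsilon \tag{4.1}
$$

for every measurable subset $E$ of an interval $I$. Koebe's theorem gives $|Z'(\alpha_0+iy')|\le(y'/y)|Z'(\alpha_0+iy)|$ for $y\le y'$. Thus

$$
(y'/y)^\epsilon\lesssim s_{y'}/s_y\lesssim(y'/y)^2,\qquad y\le y'. \tag{4.2}
$$

*Proof of Proposition 4.1.* Fix a large $\alpha_0$. In this proof, write $Z_0=Z(\alpha_0)$, $r_0=|Z_0|\simeq\alpha_0^\nu$, $\chi_0=\chi(\alpha_0)$ and $L=\log\alpha_0$. The local wavenumber is $k=\chi_0^2r_0^2$. Given a large threshold $N$, define $y_0\le y_1$ by

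$$
s_{y_1}=r_0^{1/2},\qquad s_{y_0}=\min(N/k,\,r_0^{1/2}).
$$

By (4.2), $y_1\le\alpha_0/10$ and $\log(\alpha_0/y_0)\lesssim L$. We will estimate

$$
M(y)=\int_{|b-\alpha_0|\le\alpha_0/2}P_y(b-\alpha_0)\,|e^{i\theta(b)}-e^{i\beta}|^2\,db,
$$

where $P_y$ is the Poisson kernel. Constants do not depend on $N$ until it is fixed.

*Step 1. Logarithmic bounds.* The mean value inequality and $\mathcal D\lesssim1$ give, for every $\alpha$,

$$
\sup_{y>0}\,y|G'(\alpha+iy)|+\int_0^\infty y|G'(\alpha+iy)|^2\,dy\lesssim1. \tag{4.3}
$$

Since $|d\psi|\le r\,ds$, (4.1) bounds $\psi$ in $C^\epsilon$ at scale $\langle\alpha\rangle$ by $C\langle\alpha\rangle^4$. The boundary Hölder estimate for harmonic functions then gives

$$
y|G'(\alpha+iy)|\lesssim\langle\alpha\rangle^4\big(y/\langle\alpha\rangle\big)^\epsilon,\qquad y\le\langle\alpha\rangle.
$$

Combining the two bounds, $\int_0^{\langle\alpha\rangle}|G'(\alpha+iy)|\,dy\lesssim\log(2+|\alpha|)$. Use Lemma 3.3 and Green's formula on $[0,\alpha]\times[0,\langle\alpha\rangle]$, noting that $\psi=0$ on the imaginary axis. We find, for $\alpha\ge0$,

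$$
|\varphi(\alpha)|\lesssim\log(2+\alpha),\qquad\Big|\int_0^\alpha\varphi\,d\psi\Big|\lesssim\log^2(2+\alpha). \tag{4.4}
$$

*Step 2. The amplitude is controlled by the velocity at larger depths.* Let

$$
\Phi(w)=\int_{i\infty}^w ZG'^2/Z'.
$$

This function is bounded and holomorphic, and $\operatorname{Im}\Phi$ is odd. Integrating (2.5) and using (4.4) and Lemma 3.1, we get

$$
\operatorname{Im}\Phi(b)=2(r-p)+O(\log^2(2+b)),\qquad b>0.
$$

Here $2(r-p)=r\,|e^{i\theta}-Z/r|^2\ge0$.

The Poisson kernel for odd functions is $P_y(b-\alpha_0)-P_y(b+\alpha_0)$. It is nonnegative for $b>0$, and it is at least $\frac12P_y(b-\alpha_0)$ when $|b-\alpha_0|\le\alpha_0/2$ and $y\le y_1$. For those $b$, we also have $r\simeq r_0$ and $|Z/r-e^{i\beta}|\lesssim r_0^{-1/2}$. Therefore

$$
r_0M(y)\lesssim|\Phi(\alpha_0+iy)|+L^2.
$$

We bound $\Phi$ by integrating along the vertical line, where $|Z(\alpha_0+iy')|\lesssim r_0+s_{y'}$. By (4.3), the part $y'\ge y_1$ contributes $O(r_0^{1/2})$. Thus

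$$
M(y)\lesssim r_0^{-1/2}+\int_y^{y_1}\frac{(y'|G'(\alpha_0+iy')|)^2}{s_{y'}}\,\frac{dy'}{y'},\qquad y\le y_1. \tag{4.5}
$$

*Step 3. The nonresonant region.* Suppose $y_0<y_1$, so that $\chi_0\ge r_0^{-5/4}$. We claim that, for $w=\alpha_0+iy$ and $y_0\le y\le y_1$,

$$
y|G'(w)|\lesssim\Big(\frac{M(y)}k\Big)^{1/2}+L^2\Big(\frac{s_y}{r_0}\Big)^{1/2}. \tag{4.6}
$$

Rewrite (2.4) as

$$
\chi_0Z_0(G'+\bar G')=-2i(e^{i\theta}-e^{i\beta})'+\overline{G'^2/Z'}-2(\chi Z-\chi_0Z_0)\varphi'+\chi\varphi Z'. \tag{4.7}
$$

Choose a smooth cut-off $\zeta(w')$, real on $\mathbb R$, equal to $1$ for $|w'-\alpha_0|\le\alpha_0/4$ and supported in $|w'-\alpha_0|\le\alpha_0/2$. We may require $|\nabla\zeta|\lesssim\alpha_0^{-1}$ and $|\bar\partial\zeta|\lesssim|\operatorname{Im}w'|/\alpha_0^2$. Integrate (4.7) against $\eta(b)=\zeta(b)/(b-w)$.

The Cauchy–Green formula and $\mathcal D\lesssim1$ give

$$
\int\eta\,(G'+\bar G')=2\pi iG'(w)+O(\alpha_0^{-1}).
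$$

On the support of $\zeta$, Koebe's theorem gives $|Z'(w')|\gtrsim r_0\operatorname{Im}w'/\alpha_0^2$. The Cauchy–Green formula therefore also yields

$$
\Big|\int\eta\,\overline{G'^2/Z'}\Big|\lesssim\frac1{\alpha_0r_0}\lesssim\frac{\chi_0r_0}{\alpha_0}.
$$

We integrate the first term on the right of (4.7) by parts. Since $|\eta'|\lesssim|b-w|^{-2}$, its contribution is $O(M(y)^{1/2}/y)$.

In the third term, we move the derivative off $\varphi$. By (4.4), the last two terms contribute at most

$$
C\chi_0L\sum_{\substack{y\le y'\le\alpha_0\\ y'/y\ \text{dyadic}}}\Big(\frac{s_{y'}}{y'}+\frac{r_0}{\alpha_0}\Big)\lesssim\chi_0L^2\,\frac{(r_0s_y)^{1/2}}y.
$$

Here we used (4.2), $s_{y'}\lesssim r_0$, and the fact that there are $O(L)$ terms. Finally, $y/\alpha_0\lesssim(s_y/r_0)^{1/2}$ by (4.2). Dividing by $\chi_0r_0=k^{1/2}$ proves (4.6).

*Step 4. Summation.* Let $M^*=\sup_{y_0\le y\le y_1}M(y)$, which is finite. By (4.2),

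$$
\int_{y_0}^{y_1}\frac{dy}{y\,s_y}\lesssim\frac1{s_{y_0}}.
$$

If $y_0<y_1$, then $ks_{y_0}=N$, and inserting (4.6) into (4.5) gives

$$
M^*\le C\big(r_0^{-1/2}+L^5r_0^{-1}+M^*/N\big).
$$

We now fix $N\ge2C$ and conclude that $M(y_0)\lesssim r_0^{-1/2}$. If $y_0=y_1$, the same bound follows directly from (4.5).

*Step 5. The pointwise bound.* Let $I=[\alpha_0-y_0,\alpha_0+y_0]$. By Step 4, Chebyshev's inequality and (4.1), the arclength mean of $|e^{i\theta}-e^{i\beta}|$ over $I$ is at most $\varepsilon^2$, where $\varepsilon=Cr_0^{-c}$.

Call a point of $I$ *good* if the arclength mean is at most $\varepsilon$ on every subinterval of $I$ containing it. By the maximal inequality, the other points have total arclength $O(\varepsilon s_{y_0})$. Since $ds$ is doubling, there are good points $\alpha_1<\alpha_0<\alpha_2$ within arclength $O(\varepsilon s_{y_0})$ of $\alpha_0$.

The curve is simple. Hence the quotient $(Z(b')-Z(b))/(s(b')-s(b))$ has a continuous argument on the triangle $\alpha_1\le b\le b'\le\alpha_2$, equal to $\theta$ on the diagonal. On the sides $b=\alpha_1$ and $b'=\alpha_2$, the quotient is within $\varepsilon$ of $e^{i\beta}$. It follows that

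$$
|\theta(\alpha_2)-\theta(\alpha_1)|+|e^{i\theta(\alpha_1)}-e^{i\beta}|\lesssim\varepsilon.
$$

On $I$, (2.3) and (4.4) give the one-sided bound

$$
d\theta/ds\le C(k+\chi_0L)\le C'/s_{y_0},
$$

because $s_{y_0}\le(N/k)^{1/2}r_0^{1/4}$. Consequently

$$
\theta(\alpha_2)-C\varepsilon\le\theta(\alpha_0)\le\theta(\alpha_1)+C\varepsilon.
$$

We have proved that $|e^{i\theta(\alpha_0)}-e^{i\beta}|\lesssim r_0^{-c}$ for all large $\alpha_0$. Since $\theta$ is continuous and tends to $\beta$, the proposition follows. ∎

## 5. Proof of Theorem 1.1

Choose $\nu_0$ so that the given aperture lies in $[\nu_0,2-\nu_0]$. Fix $R\ge R_0$ and $\delta\in(0,1/2]$. By Proposition 3.7(i), the approximate solutions are bounded in $\mathcal X$, uniformly in $\nu$. By Lemma 3.1, none has $|a|=d_0+1$.

The Leray–Schauder degree of $\mathrm{Id}-\mathcal T_\nu$ on the product of a large ball with $\{|a|<d_0+1\}$ is therefore independent of $\nu$. By Lemma 2.2, it equals $1$. So an approximate solution exists for the given aperture.

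Let $R\to\infty$ and $\delta\to0$, and apply Proposition 3.6. Since $\chi\to1$ and $\delta_*\to0$, the limit satisfies (1.2) outside $\Sigma$. Conditions 1 and 2 and the assertions on $\Sigma$ follow from Lemma 3.5 and Proposition 3.6. Fatou's lemma and (2.6) give (1.4). Together with Lemma 3.2, this gives condition 3. ∎

## 6. Proof of Theorem 1.2

Let $J$ be the closed interval with endpoints $1$ and $\nu_*$, and choose $\nu_0$ with $J\subset[\nu_0,2-\nu_0]$. Take $\delta=0$. We treat two choices of functional and level together:

$$
(\mathcal F,\mathcal F_0)=(\sup|\theta|,\ \theta_0)\qquad\text{or}\qquad(\mathcal F,\mathcal F_0)=(\mathcal K,\ K).
$$

In both cases, $\mathcal F\le\mathcal F_0$ bounds $\mathcal K$, since $\sup|\theta|\le\theta_0$ implies $\mathcal K\le1/\cos\theta_0$.

Regard $\theta$ as a function of arclength. Then

$$
\frac1{\mathcal K}=\inf_{s_1<s_2}\Big|\frac1{s_2-s_1}\int_{s_1}^{s_2}e^{i\theta}\,ds\Big|.
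$$

Thus $1/\mathcal K$ and $\sup|\theta|$ are continuous under uniform convergence of $\theta(s)$. In particular, they are continuous in $(\nu,g,a)$.

*Step 1. The alternative for fixed $R$.* By Proposition 3.7(ii), the approximate solutions with $\mathcal F\le\mathcal F_0$ lie in some ball $\|g\|_{\mathcal X}<C_R$. Consider the bounded, relatively open set

$$
\{(\nu,g,a):\ \nu\in J,\ \mathcal F<\mathcal F_0,\ \|g\|_{\mathcal X}<C_R,\ |a|<d_0+1\}.
$$

The degree on its slice $\nu=1$ is $1$. A fixed point on its relative boundary must have $\mathcal F=\mathcal F_0$. If there is no such point, homotopy invariance on varying domains [11] shows that the degree on the slice $\nu=\nu_*$ is also $1$. Hence there is an approximate solution such that

$$
\nu=\nu_*\ \text{ and }\ \mathcal F<\mathcal F_0,\qquad\text{or}\qquad\nu\in J\ \text{ and }\ \mathcal F=\mathcal F_0. \tag{6.1}
$$

*Step 2. Removing the truncation.* Let $R\to\infty$ along a sequence for which the same case of (6.1) holds. The maps $Z$ are injective, and so is their limit in $\mathbb H$. By Proposition 3.6, $\Sigma=\emptyset$ and the convergence is smooth on bounded sets.

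Proposition 4.1 then shows that $\theta(s)$ converges uniformly on the whole line. Therefore $\mathcal F$ passes to the limit. We obtain a classical profile satisfying (1.4) and the stated decay of $\theta-\beta$. Either it has $\nu=\nu_*$ and $\mathcal F\le\mathcal F_0$, or it has $\nu\in J$ and $\mathcal F=\mathcal F_0$.

*Step 3. Conclusion.* For (a), choose $\nu_*$ on either side of $1$ with $|1-\nu_*|\pi/2>\theta_0$. The first case is impossible, since $\sup|\theta|\ge|\beta|$. The resulting profile has $\sup|\theta|=\theta_0$. Its aperture is not $1$, because (1.4) would then force $\theta\equiv0$.

For (b), suppose that there is no classical profile of aperture $\nu_*$. Then the second case occurs for every $K>1$. Each resulting profile is a smooth local limit of injective approximate solutions, and the estimates of Section 3 do not depend on $K$. Given a sequence of these profiles, approximate the $n$-th one within $1/n$ in $C^n(\{|w|\le n\})$. Proposition 3.6, applied to these approximations, gives the precompactness. ∎

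**Remark 6.1.** Take $\nu_0=1/2$ and $K=2$. By (2.6) and Propositions 3.6 and 4.1, approximate solutions with $\mathcal K\le2$ satisfy $\sup|\theta|\to0$ as $\nu\to1$, uniformly in $R$. So the second case of (6.1) cannot occur when $\nu_*$ is close to $1$, and a classical profile of aperture $\nu_*$ exists.
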